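\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{again}[1]{\medskip\noindent{\bf Theorem \ref{#1}.}\itshape}{\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}

\title{Strategic Stability from Sequential Equilibrium\\ in Games with Possibly Unaware Players}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sequential equilibrium explains an unexpected move as a mistake. R\^ego and Halpern extended it to games with possibly unaware players, where such a move can also be explained by unawareness. We determine which predictions about a standard game remain valid when explanations of this kind cannot be ruled out. We place the game in a \emph{dormant environment}, in which outsiders could limit the players' awareness, but do not do so as long as the players avoid certain added dominated moves. Such an environment never changes the Nash equilibrium outcomes. We prove that, for any number of players and generic payoffs, an outcome is a generalized sequential equilibrium outcome in every dormant environment if and only if it is stable in the sense of Mertens. A single finite environment removes all the unstable outcomes. Earlier derivations of Mertens stability from backward induction required quasi-perfect equilibrium.
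\end{abstract}

\section{INTRODUCTION}

A theory of play in extensive games has to say what a player believes after a move that he did not expect. Sequential equilibrium \citep{KW} treats such a move as a slip, and leaves the relative likelihood of different slips almost free. \citet{RH} extended sequential equilibrium to the games with awareness of \citet{HR} and proved that the resulting \emph{generalized sequential equilibria} exist. They observed that unawareness offers other ways to account for play off the equilibrium path, and left open which solution concepts are appropriate once it is allowed.

To see what is at stake, suppose that Ann chooses between Out, with payoffs $(2,2)$, and In. After In, she and Bob choose simultaneously between Left and Right. They get $(3,1)$ if both choose Left, $(1,3)$ if both choose Right, and $(0,0)$ otherwise. In one sequential equilibrium Ann stays out, because Bob would take In to be a slip followed by Right. But Ann might have entered because In followed by Left was the only strategy she was aware of. If Bob has to regard this as the far more likely explanation, then he plays Left, and Ann should enter. Unawareness could thus matter even when it has probability $0$.

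Now consider a modeler who has written down a standard game $\Gamma$. She is sure that rational play leaves everyone fully aware, but she does not know what could make a player unaware. Which predictions can she safely make? We model what she does not know as a \emph{dormant environment}. The players of $\Gamma$ may revise a move at a small cost, which is dominated by making the right move at once. There are also outsiders, whose only influence on the players is on what they are aware of. Dormancy means that, whatever strategies of $\Gamma$ the players use, rational outsiders leave them fully aware. This condition does not involve the players' payoffs, and it implies that the environment has the same Nash equilibrium outcomes as $\Gamma$.

We show that, for generic payoffs, the safe predictions are exactly the stable outcomes of \citet{M89,M91}. Every stable outcome is a generalized sequential equilibrium outcome in every dormant environment, and there is one dormant environment that has no others.

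This result also bears on standard games. \citet{KM} proposed that equilibrium selection be derived from backward induction, understood as sequential equilibrium, and from invariance to irrelevant changes in the game. The strongest results of this kind are due to \citet{GW12,GW25}. They derive stability for generic extensive games, first with two players and then with any number. Their backward induction axiom uses quasi-perfect equilibrium, which requires exact optimality against a sequence of trembles. They say that they would prefer sequential equilibrium, but that their method does not allow it \citep[Section~3]{GW25}. We show that, in games with awareness, sequential rationality and consistent beliefs are enough, for any number of players. Our invariance requirement is different from theirs, so we do not settle their question for standard games.

The main difficulty is that a sequential equilibrium records only the limit of a sequence of trembles, whereas stability concerns exact equilibria of perturbed games. With three or more players, trembles of several orders of magnitude interact, and a fixed finite game has to control all of them. We find coordinates in which the equilibrium conditions of the perturbed games converge uniformly as the trembles vanish, and which can be read off limiting beliefs.

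The paper proceeds as follows. Section~\ref{sec:aware} recalls games with awareness, and Section~\ref{sec:stable} recalls stability. Section~\ref{sec:dormant} defines dormant environments and shows that stable outcomes survive in them. Section~\ref{sec:main} gives the converse, and Section~\ref{sec:conc} concludes. All proofs are in the Appendix.

\section{GAMES WITH AWARENESS}\label{sec:aware}

All games are finite and have perfect recall, and nature's moves have positive probability. A \emph{run} is a terminal history. We summarize the model of \citet{HR}.

A \emph{game with awareness} based on an underlying extensive game is a triple $(\mathcal G,\Gamma^m,\mathcal F)$. The set $\mathcal G$, finite in this paper, consists of augmented games, which we call \emph{views}. A view is obtained from the underlying game by removing moves, inserting moves of nature that determine awareness, and recording which runs each mover is aware of. Its payoffs are those of the underlying game. The view $\Gamma^m$ is the modeler's. The map $\mathcal F$ gives each history of each view at which a player moves a \emph{label} $(\Gamma',I)$. The label says that he takes the game to be $\Gamma'$ and believes himself to be at its information set $I$. As in \citet{RH}, histories containing a move that the mover is unaware of cannot be played, and we discard them. We use the following consistency properties.
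\begin{itemize}
\item Histories in one information set have the same label, and their available moves are those of that label. If $(\Gamma',I)$ is a label, then the histories of $\Gamma'$ that carry it are exactly those in $I$.
\item Two histories with the same label, in the same view or not, are preceded by the same sequence of labels and moves of that player.
\end{itemize}
A player is \emph{confined} to a pure strategy if he is aware of just the runs consistent with it. His view is then the underlying game cut down to those runs, and in that view all players share his awareness and his view.

An \emph{agent} is a pair $(i,\Gamma')$ such that $\Gamma'$ occurs in a label of player $i$. His strategy assigns a distribution over moves to each such label, and his payoff is $i$'s expected payoff in $\Gamma'$.

\begin{definition}
A profile of strategies for the agents is a \emph{generalized Nash equilibrium} if each agent plays a best response. A completely mixed profile determines a belief at each label $(\Gamma',I)$, by conditioning on $I$ in $\Gamma'$. A \emph{generalized sequential equilibrium} is a limit of completely mixed profiles and their beliefs in which each agent's strategy is optimal at each of his labels, given the belief there.
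\end{definition}

As usual, a generalized sequential equilibrium is a generalized Nash equilibrium. Note that the belief at $(\Gamma',I)$ is computed in $\Gamma'$ alone, even if the label also occurs in other views. This is the feature that led R\^ego and Halpern to their notion of conditional sequential equilibrium, and our construction relies on it.

Other refinements have been studied under unawareness. \citet{HMS} extend extensive-form rationalizability, in which forward induction is built into the definition. \citet{MS} define robustness to unawareness of actions in strategic-form games, and show that it selects the undominated Nash equilibria. That notion is much weaker than stability.

\section{STABLE OUTCOMES}\label{sec:stable}

Fix a standard extensive game $\Gamma$ with $n\ge2$ players and payoffs $u$. An \emph{outcome} is a probability distribution on its runs. Let $S_i$ be the set of pure strategies of player $i$, let $S$ be the disjoint union of these sets, and let $d=|S|$. The graph of equilibria of perturbed games is the set $\E$ of pairs $(\eta,\sigma)$ such that $\eta\in[0,1/(2d)]^S$, $\sigma$ is a mixed profile, $\sigma\ge\eta$, and $\sigma_s=\eta_s$ whenever $s$ is not a best response to $\sigma$.

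Let $f$ be a continuous map from a compact set $Y$ to a $d$-dimensional box $B$, and put $\partial Y=f^{-1}(\partial B)$. The map is \emph{essential} if
$f^*:H^d(B,\partial B)\to H^d(Y,\partial Y)$
is nonzero. Cohomology is \v Cech cohomology, with rational coefficients unless we say otherwise. For $X\subseteq\E$, let $X_\epsilon$ be the part of $X$ where $\eta\in[0,\epsilon]^S$. We regard $X_0$ as a set of Nash equilibria.

\begin{definition}[Mertens]
Consider the closed semialgebraic sets $X\subseteq\E$ such that, for all small $\epsilon>0$, the projection $X_\epsilon\to[0,\epsilon]^S$ is essential and $X_\epsilon\setminus\partial X_\epsilon$ is connected and dense in $X_\epsilon$. A \emph{stable set} is a Hausdorff limit of the corresponding sets $X_0$.
\end{definition}

Stable sets exist and are connected \citep{M89}. A property holds for \emph{generic} payoffs if, given the rest of the description of $\Gamma$, it holds for all $u$ outside a semialgebraic set of lower dimension. For generic payoffs there are finitely many Nash equilibrium outcomes \citep{KW,GW01}. All profiles in a stable set then have the same outcome, which is called a \emph{stable outcome}.

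\section{DORMANT ENVIRONMENTS}\label{sec:dormant}

We call the players of $\Gamma$ \emph{insiders}. For $\kappa>0$, let $\Gamma^\kappa$ be the following variant of $\Gamma$. At each information set the mover first \emph{names} a move. He then either \emph{keeps} it or \emph{revises} it to another move, at a cost of $\kappa$. The information and payoffs of the other insiders depend only on his final move. Each strategy of $\Gamma$ can be played in $\Gamma^\kappa$ by never revising.

\begin{definition}
An \emph{environment} for $\Gamma$ is a game with awareness, played by the insiders and finitely many \emph{outsiders}, with the following two properties.
\begin{itemize}
\item[E1.] The underlying game has three stages. First, some outsiders move simultaneously. Next, the insiders play $\Gamma^\kappa$, for some $\kappa>0$, without observing the first stage. Finally, nature and the outsiders may move, with any information. The insiders' payoffs are those of $\Gamma^\kappa$.
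\item[E2.] There are disjoint sets $O_1,\dots,O_n$ of first-stage movers. In $\Gamma^m$, the only awareness move before the third stage comes right after the first. There nature draws a \emph{state} for each insider $i$ independently, with a distribution that depends only on the moves of $O_i$. The label of $i$ depends only on his state and his information set in $\Gamma^\kappa$. In one state he is \emph{normal}: he is aware of all runs, his view is $\Gamma^m$, and his labels are in one-to-one correspondence with his information sets in $\Gamma^\kappa$. In all other states he is \emph{affected}, and his views differ from $\Gamma^m$.
\end{itemize}
The \emph{outcome} of a profile is the distribution that it induces, in $\Gamma^m$, on the runs of $\Gamma$.
\end{definition}

The sets $O_i$ are disjoint so that the environment does not correlate the insiders' play.

\begin{definition}\label{def:dormant}
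An environment is \emph{dormant} if all insiders are normal with probability $1$ under every profile at which (a) no normal insider revises with positive probability, and (b) every agent other than the normal insiders plays a best response. These probabilities are computed in $\Gamma^m$.
\end{definition}

The insiders need not be rational in this definition. In particular, the outsiders cannot remove an equilibrium of $\Gamma$ by interfering whenever it is played.

\begin{theorem}\label{thm:nash}
The generalized Nash equilibrium outcomes of a dormant environment for $\Gamma$ are exactly the Nash equilibrium outcomes of $\Gamma$.
\end{theorem}

Sequential equilibrium outcomes need not be preserved. The next theorem limits what can be lost. It holds for all payoffs.

\begin{theorem}\label{thm:survive}
For every dormant environment for $\Gamma$ and every stable set of $\Gamma$, some generalized sequential equilibrium of the environment has the same outcome as some profile in the stable set.
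\end{theorem}

\section{GENERALIZED SEQUENTIAL EQUILIBRIUM AND STABILITY}\label{sec:main}

Our main result is that everything else can be lost, and all at once.

\begin{theorem}\label{thm:main}
For generic payoffs, there is a dormant environment for $\Gamma$ whose generalized sequential equilibrium outcomes are exactly the stable outcomes of $\Gamma$.
\end{theorem}

Theorems~\ref{thm:survive} and~\ref{thm:main} together answer the modeler's question.

\begin{corollary}
For generic payoffs, an outcome is a generalized sequential equilibrium outcome of every dormant environment for $\Gamma$ iff it is stable.
\end{corollary}

The environment works as follows. An insider who has slipped and named a clearly inferior move revises it, by sequential rationality. So his slips are not much more likely than his revisions. We give the outsiders incentives that force revisions to be infinitely less likely than unawareness, along any sequence of trembles that supports an equilibrium. Clearly inferior moves must then be explained by unawareness, and the outsiders determine which strategy an affected insider is confined to. In effect they choose the perturbation $\eta$. If an outcome is unstable, they can respond to the insiders' play in a way that has no fixed point with that outcome.

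To respond, the outsiders need to know beliefs at information sets of probability $0$. A \emph{reporter} at such an information set announces his belief. A \emph{relay} repeats the announcement for everyone else, because in his own view the reporter moves with positive probability. The relay's view does not disturb the reporter's belief, which is computed in $\Gamma^m$.

Several ingredients come from earlier work. Provisional choices, and outsiders who implement a map with no fixed point, are used by \citet{GW12}. \citet{GW25} describe stability in generic games through consistent beliefs. The use of semialgebraic triviality in the payoffs to compare sequential equilibria with perturbed equilibria is due to \citet{BZ}. Our coordinates combine a moment map, in the spirit of \citet{McL}, with the device of adding payoffs to strategies in the structure theorem of \citet{KM}. The estimate in Lemma~\ref{lem:coord} is akin to the bound on scaled projections of \citet{St}. The proof of Theorem~\ref{thm:survive} adapts the argument of \citet{M89} that stable sets contain proper equilibria.

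\section{CONCLUSIONS}\label{sec:conc}

A modeler who accepts generalized sequential equilibrium, and who wants her predictions not to depend on sources of unawareness that rational play leaves inactive, is led to Mertens' stable outcomes. She obtains forward induction and invariance to equivalent game trees without having assumed either.

Two questions remain. First, we proved Theorem~\ref{thm:main} only for generic payoffs. Second, although the normal insiders share the modeler's view, our relays hold false beliefs about who is aware. We do not know whether this can be avoided. If the views are simply glued into one standard game, each reporter is certain that he is at a history where his move does not affect his payoff. This is the same failure that \citet{RH} exhibit for ordinary sequential equilibrium.

\appendix
\section{PROOF OF THEOREMS}

\subsection{TOOLS}

Sets and maps defined from semialgebraic ones by first-order formulas are semialgebraic, and a bounded semialgebraic function of $\rho>0$ has a limit as $\rho\to0$. We also use \emph{Hardt's theorem} \citep[Theorem~9.3.2]{BCR}. Let $f$ be a continuous semialgebraic map, and fix finitely many semialgebraic subsets of its domain. Then the target of $f$ has a finite partition into semialgebraic cells with the following property. For each cell $C$ and each $c\in C$, there is a semialgebraic homeomorphism $f^{-1}(C)\cong f^{-1}(c)\times C$ that turns $f$ into the projection to $C$, is the identity over $c$, and turns each of the given subsets into a product.

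We use the following facts about a map $f:Y\to B$ as in Section~\ref{sec:stable}; see \citet[Chapters~6 and~8]{Sp} for the background.
\begin{itemize}
\item[T1.] Suppose that $f$ is essential, $f':Y'\to B'$ is another such map, and some continuous $g:Y\to Y'$ sends the preimage of each facet of $B$ into the preimage of the corresponding facet of $B'$. Then $f'$ is essential. Indeed, once the boxes are identified, $f'g$ and $f$ are linearly homotopic as maps of pairs.
\item[T2.] If $f$ is essential, so is its restriction over any smaller $d$-dimensional box. Conversely, $f$ is essential if its restrictions over an increasing sequence of boxes are essential and their interiors exhaust the interior of $B$. Indeed, $H^d(Y,\partial Y)$ is the compactly supported cohomology of $Y\setminus\partial Y$, which is the direct limit over an exhaustion by open sets.
\item[T3.] If $f$ is essential and $C$ is a nonempty polytope, then every continuous map $Y\times C\to B\times C$ agrees with $f\times\mathrm{id}$ at some point. Otherwise, pushing $f\times\mathrm{id}$ away from that map along rays would deform it, as a map of pairs, into the boundary. But $f\times\mathrm{id}$ is nonzero in top cohomology.
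\item[T4.] (Hopf's extension theorem.) If $Y$ and $f$ are semialgebraic, $\dim Y\le d$, and $f^*$ vanishes with integer coefficients, then $f|_{\partial Y}$ extends to a continuous map $Y\to\partial B$.
\end{itemize}

By perfect recall, we may pass between mixed and behavioral strategies. A mixed strategy $x_i$ in $\Gamma^\kappa$ induces a mixed strategy $\bar x_i$ in $\Gamma$ with the same final moves. We choose this map to be linear and to be the identity on strategies of $\Gamma$. Given a profile in an environment, the \emph{overall strategy} of insider $i$ is the average of the induced strategies over his states. By E2, the insiders play their overall strategies independently in $\Gamma^m$, and a normal insider faces the overall strategies of the others.

\subsection{PROOF OF THEOREMS~\ref{thm:nash} AND~\ref{thm:survive}}

\begin{again}{thm:nash}
The generalized Nash equilibrium outcomes of a dormant environment for $\Gamma$ are exactly the Nash equilibrium outcomes of $\Gamma$.
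\end{again}

\begin{proof}
If a normal insider playing $x_i$ revises with positive probability, he gains by switching to $\bar x_i$. So a generalized Nash equilibrium satisfies (a) and (b) of Definition~\ref{def:dormant}. All insiders are therefore normal with probability $1$, and their strategies induce a Nash equilibrium of $\Gamma$.

Conversely, let the normal insiders play a Nash equilibrium of $\Gamma$. The finite game among the remaining agents has a Nash equilibrium. By dormancy no insider is affected in it, so the normal insiders are also playing best responses.
\end{proof}

\begin{again}{thm:survive}
For every dormant environment for $\Gamma$ and every stable set of $\Gamma$, some generalized sequential equilibrium of the environment has the same outcome as some profile in the stable set.
\end{again}

\begin{proof}
The set of generalized sequential equilibria is compact. So it suffices to consider a stable set of the form $X_0$. Fix $\epsilon>0$ for which $X_\epsilon\to[0,\epsilon]^S$ is essential.

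Fix $\tau>0$. Define an agent's \emph{logit response} to completely mixed strategies of the others by working backward through his labels. At each label, give each move a probability proportional to $e^{v/\tau}$, where $v$ is its conditional expected payoff given his later choices. This response is continuous, and its probabilities have a positive lower bound that depends only on $\tau$. By induction it is within $O(\tau)$ of optimal at each label.

Let $C$ be the polytope of behavioral profiles, for the agents other than the normal insiders, that satisfy this lower bound. For $y\in C$, let $\xi_i(y)\in\R_+^{S_i}$ be the part of $i$'s overall strategy contributed by the states in which he is affected. It is continuous in $y$, and its total mass is the probability that he is affected.

Given $(\eta,\sigma,y)\in X_\epsilon\times C$, let $L_i$ be the logit response in $\Gamma^\kappa$ to the profile obtained by normalizing $(\max(\sigma_s,\gamma))_{s\in S}$. Here $\gamma\in(0,\epsilon]$ is a lower bound for the coordinates of $\tau\bar L_i$, and can be chosen in advance. Define
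\[
x_i\ \propto\ (\sigma_i-\eta_i)+\tau L_i,\qquad
\eta_i'=\min\bigl(\epsilon,\ \xi_i(y)+\tau\bar L_i\bigr),
\]
where the minimum is taken coordinatewise. Let $y'\in C$ consist of the logit responses to $(x,y)$, with normal insider $i$ playing $x_i$. By T3, there is a point at which $\eta'=\eta$ and $y'=y$. There $\sigma\ge\eta\ge\gamma$, so $L_i$ is the logit response to $\sigma$ itself.

Now let $\tau\to0$ along a sequence on which these points, the behavioral profiles $(x,y)$, and their beliefs all converge. Since $\sigma_i-\eta_i$ has mass at least $1/2$, no normal insider revises with positive probability in the limit. The other agents play best responses in the limit. By dormancy, $\xi_i(y)\to0$. So eventually $\eta_i=\xi_i(y)+\tau\bar L_i$, and $\eta\to0$. The overall strategy of $i$ is then
\[
\xi_i(y)+(\sigma_i-\eta_i)+\tau\bar L_i=\sigma_i .
\]
The vector $\sigma_i-\eta_i$ is supported on best responses to the completely mixed profile $\sigma$. These are optimal at every information set of $\Gamma^\kappa$ that they do not preclude. At each information set, the continuation of $x_i$ is a mixture of such continuations and that of $L_i$, so it is within $O(\tau)$ of optimal. The limit is therefore a generalized sequential equilibrium. Its outcome is that of $\lim\sigma$, which lies in $X_0$.
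\end{proof}

\subsection{PROOF OF THEOREM~\ref{thm:main}}

\begin{again}{thm:main}
For generic payoffs, there is a dormant environment for $\Gamma$ whose generalized sequential equilibrium outcomes are exactly the stable outcomes of $\Gamma$.
\end{again}

Lemmas~\ref{lem:test}--\ref{lem:retract} turn instability into a continuous map on a space of limits. We then build the environment from this map, and verify its properties in Lemmas~\ref{lem:dormant} and~\ref{lem:kill}. We write $x\sim y$ if $x/y\to1$, and we put $[x:y]=x/(x+y)$.

\subsubsection*{A test for stability}

Let $\E(Q,\delta,\lambda,\rho)$ be the set of $(\eta,\sigma)\in\E$ such that $\eta\in[\lambda,\rho]^S$ and the outcome of $\sigma$ is at distance at most $\delta$ from $Q$. Call this set essential if its projection to $[\lambda,\rho]^S$ is.

\begin{lemma}\label{lem:test}
There is an integer $K\ge2$, independent of $u$, with the following property. Suppose that $\Gamma$ has finitely many Nash equilibrium outcomes, that $Q$ is one of them, and that $\delta>0$ is less than its distance to the others. If $\E(Q,\delta,\rho^K,\rho)$ is essential for all small $\rho>0$, then $Q$ is stable.
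\end{lemma}

\begin{proof}
Apply Hardt's theorem to this family of sets and the preimages of the facets. By T1, the parameters $(u,Q,\delta,\lambda,\rho)$ at which the set is essential form a semialgebraic set. Choose $K\ge2$ larger than the degrees of the polynomials that define it.

Fix $u$, $Q$, and $\delta$. Each of these polynomials becomes $\sum c_{ij}\lambda^i\rho^j$, with $j<K$. Unless it is zero, its sign at $\lambda=\rho^K$ for small $\rho$ is that of its lexicographically first nonzero coefficient. So is its sign when $\rho$ is small and fixed and $\lambda\to0$. Thus, for each small $\rho$, the set $\E(Q,\delta,\lambda,\rho)$ is essential for all sufficiently small $\lambda>0$.

Let $|\eta|=\max_s\eta_s$, and apply Hardt's theorem to $|\eta|$ on the part of $\E$ where all $\eta_s>0$. For small $\epsilon_0$, the portion with $|\eta|\le\epsilon_0$ has finitely many components $\E^j$, each a product with $(0,\epsilon_0]$. Hence $\E^j\cap\{|\eta|<\epsilon\}$ is connected for $\epsilon\le\epsilon_0$. This set is $X^j_\epsilon\setminus\partial X^j_\epsilon$, where $X^j$ is the closure of $\E^j$. Applying Hardt's theorem to $|\eta|$ on $X^j$, with the subset $\E^j$, shows that it is dense in $X^j_\epsilon$ for small $\epsilon$.

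The set $X^j_0$ is a decreasing intersection of nonempty compact connected sets, so it has a single outcome $Q_j$. Fix a small $\rho$. Then $\E(Q,\delta,\lambda,\rho)$ is the disjoint union of the parts over $[\lambda,\rho]^S$ of those $X^j$ with $Q_j=Q$. One of these parts is essential for a sequence $\lambda\to0$. By T2, the projection from $X^j_\epsilon$ is essential for all $\epsilon\in(0,\rho]$. So $X^j_0$ is a stable set with outcome $Q$.
\end{proof}

\subsubsection*{Coordinates}

Let $A$ be the set of the insiders' moves in $\Gamma$, with moves at different information sets regarded as distinct. Write $A(I)$ for the moves at $I$ and $I(a)$ for the information set of $a$. Let $D$ be the disjoint union of $A$ and $S$. For $0<\rho<1$, put
\[
r=\rho^{K+1},\qquad W_\rho=[r,1]^A\times[\rho^K,\rho]^S .
\]
A vector $\nu\in\R^D$ is \emph{outward at} $w\in W_\rho$ if $\nu_j>0$ only when $w_j$ is at its upper bound, and $\nu_j<0$ only when $w_j$ is at its lower bound. For $J\subseteq D$, let $w^J=\prod_{j\in J}w_j$. For $k\in\{-1,0,1\}^D$, let $k^+$ and $k^-$ be the sets of coordinates at which $k$ is $1$ and $-1$. Define
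\[
p_k(w)=[w^{k^+}:w^{k^-}],\qquad \mu(p)=\sum_k p_k\,k\ \in\R^D .
\]

\begin{lemma}\label{lem:coord}
For each $\theta\in\R^D$, there is a unique $w=w^\rho(\theta)\in W_\rho$ such that $\theta-\mu(p(w))$ is outward at $w$. The maps $p^\rho(\theta)=p(w^\rho(\theta))$ are Lipschitz, with a constant independent of $\rho$. As $\rho\to0$, they converge locally uniformly to a continuous semialgebraic map $p^0$.
\end{lemma}

\begin{proof}
Put $\ell=\log w$. The condition says that $\ell$ minimizes the strictly convex function $\sum_k\log(1+e^{k\cdot\ell})-\theta\cdot\ell$ on the box $\log W_\rho$. This gives existence and uniqueness.

As $x$ ranges over $\R^D$, the list of numbers $k\cdot x$ has finitely many sign patterns. Fix one representative $x$ for each. Given $\theta=\mu(p)+\nu$ and $\theta'=\mu(p')+\nu'$, with solutions $\ell$ and $\ell'$, let $x$ represent the pattern of $\ell-\ell'$. Then $p_k-p'_k$ has the sign of $k\cdot x$. Also $x_j$ has the sign of $\ell_j-\ell_j'$, and $\ell_j>\ell'_j$ implies $\nu_j\ge0\ge\nu'_j$. So $x\cdot(\nu-\nu')\ge0$, and
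\[
x\cdot(\theta-\theta')\ \ge\ \sum_k|k\cdot x|\,|p_k-p'_k| .
\]
Since $p_k=p_k'$ when $k\cdot x=0$, and there are finitely many representatives, this gives the uniform Lipschitz bound. Finally, $p^\rho(\theta)$ is bounded and semialgebraic in $(\rho,\theta)$. So it has a semialgebraic pointwise limit, and the Lipschitz bound makes the convergence locally uniform.
\end{proof}

For $\rho\ge0$, write $\nu^\rho(\theta)=\theta-\mu(p^\rho(\theta))$. Each coordinate $w_j$ is a continuous function of $p(w)$, so $w^\rho$ also converges locally uniformly, to a map $w^0$.

Let $\sigma$ be a completely mixed profile of $\Gamma$, let $I$ be an information set of $i$, and let $z$ be a run through $I$. The \emph{weight} of a history is the probability that nature and $i$'s opponents make their moves in it. Let $\pi(z\mid I)\in[0,1]$ be the weight of $z$ divided by the total weight of the histories in $I$. The \emph{value} $v(a)$ of $a\in A(I)$ is the maximum, over $i$'s pure continuations that begin with $a$, of $\sum_z\pi(z\mid I)u_i(z)$. The sum is over the runs through $I$ consistent with the continuation. Values are continuous semialgebraic functions of $\pi$ and $u$, and we use the same formula for limits of the vectors $\pi$.

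A \emph{sequence} of player $i$ is the list of his moves along some history of $\Gamma$.

\begin{lemma}\label{lem:weights}
Let $\rho\to0$ and $w\in W_\rho$, with $p(w)\to p$ and $\sum_{a\in A(I)}w_a\to c_I>0$ for each $I$. Let $\sigma$ be completely mixed profiles under which each player $i$ follows each of his sequences $e$ with probability
\begin{equation}\label{eq:real}
\sim\ \prod_{a\in e}\frac{w_a}{c_{I(a)}}+\sum_{s\in S_i:\ s\text{ follows }e}w_s .
\end{equation}
Then $\pi$ converges to a limit $\Pi(p)$ that depends only on $p$.
\end{lemma}

\begin{proof}
The numerator and denominator of $\pi(z\mid I)$ are asymptotic to positive linear combinations of monomials $w^J$. The coefficients are determined by $c$, which is determined by $p$. The ratio of any two such monomials converges in $[0,\infty]$ to a limit determined by $p$. Dividing by a monomial of largest order gives the result.
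\end{proof}

The sum in (\ref{eq:real}) is at least $\rho^K$. So additive errors of size $O(r)$ do not affect (\ref{eq:real}).

\subsubsection*{The limiting equations}

Fix $R>3^{|D|}$, which exceeds every $|\mu_j|$, and let $B=[-R,R]^S$. Write $\theta_S$ and $w_S$ for the coordinates indexed by $S$. Let
\[
\Theta=\Bigl\{\theta\in\R^A\times B:\ 0<\sum_{a\in A(I)}w^0_a(\theta)<1\text{ for all }I\Bigr\}.
\]
For $\theta\in\Theta$ and small $\rho>0$, put $w=w^\rho(\theta)$. Let $\beta^\rho(\theta)$ be the behavioral profile that plays $a$ with probability proportional to $w_a-r$, and let
\[
\sigma_i^\rho(\theta)=(w_s)_{s\in S_i}+\Bigl(1-\sum_{s\in S_i}w_s\Bigr)\beta_i^\rho(\theta).
\]
These profiles satisfy (\ref{eq:real}) whenever $\rho\to0$ and $\theta$ converges in $\Theta$. By Lemmas~\ref{lem:coord} and~\ref{lem:weights}, their vectors $\pi^\rho(\theta)$ converge locally uniformly to $\pi^0(\theta)=\Pi(p^0(\theta))$, which is thus continuous and semialgebraic. Their outcomes converge locally uniformly to the outcome of the behavioral profile proportional to $w^0(\theta)$. We call this the outcome of $\theta$.

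Choose a reference move $a_I$ at each $I$. A \emph{bonus vector} $g$ assigns a real number to each of the other moves. The payoffs $u+g$ add $g_a$ to the payoff of the player who owns $a$, on each run containing $a$. For $\rho\ge0$, there is a unique $g$ such that the values computed from $\pi^\rho(\theta)$ and $u+g$ satisfy
\begin{equation}\label{eq:bonus}
v(a)-v(a_I)=\nu^\rho_a(\theta)-\nu^\rho_{a_I}(\theta)\qquad\text{for all $I$ and all $a\in A(I)$}.
\end{equation}
Indeed, for $a\ne a_I$, the left side is $g_a$ plus a term involving only that player's bonuses at later information sets, so we can solve backward. Define
\[
F^\rho(\theta)=\Bigl(g,\ \Bigl(\sum_{a\in A(I)}w^\rho_a(\theta)\Bigr)_I\Bigr)\in\R^{|A|}.
\]
These maps are continuous and semialgebraic, and $F^\rho\to F^0$ locally uniformly on $\Theta$.

On a compact subset of $\Theta$, for small $\rho$, all $w_a<1$. So $\nu^\rho_a\le0$, with equality if $\beta^\rho$ uses $a$. Hence, if $g=0$, then $\beta^\rho$ uses only moves of maximal value, and
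\begin{equation}\label{eq:exact}
\bigl(w^\rho_S(\theta),\sigma^\rho(\theta)\bigr)\in\E .
\end{equation}
Likewise, if the bonus part of $F^0(\theta)$ is $0$, then $\beta^\rho(\theta)$ is within $o(1)$ of a best response to $\sigma^\rho(\theta)$. In that case the outcome of $\theta$ is a Nash equilibrium outcome, and $\nu_a^0(\theta)=v(a)-\max_{a'\in A(I(a))}v(a')$.

We can now specify the generic payoffs. Consider the triples $(u,c,\theta)$ with all $c_I\in(0,1)$, $\theta\in\Theta$, and $F^0(\theta)=(0,c)$, where $F^0$ is computed from $u$. Apply Hardt's theorem to the projection to $(u,c)$, with the subsets $\{\theta_s=\pm R\}$. The union of the interiors of the cells is open, dense, and semialgebraic. So is its projection to the space of payoffs. Fix a $u$ in this projection for which $\Gamma$ has finitely many Nash equilibrium outcomes. Fix $c$ such that $(u,c)$ is interior to a cell.

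Let $Z=\{\theta\in\Theta:F^0(\theta)=(0,c)\}$. This set is closed in $\R^A\times B$. It is bounded, because $\mu$ and the values are bounded. It is the finite disjoint union of the compact sets $Z_Q$ of points with outcome $Q$. Let $\partial Z_Q$ be the part of $Z_Q$ where $\theta_S\in\partial B$.

\begin{lemma}\label{lem:retract}
If a Nash equilibrium outcome $Q$ is not stable, then there is a continuous $\phi:Z_Q\to\partial B$ with $\phi(\theta)=\theta_S$ on $\partial Z_Q$.
\end{lemma}

\begin{proof}
Suppose that there is no such map. We show that $Q$ is stable. Take $\delta$ as in Lemma~\ref{lem:test}.

We have $F^0(\theta)=(g,c')$ for the payoffs $u$ iff $F^0(\theta)=(0,c')$ for the payoffs $u+g$. So, for a small closed cube $V$ centered at $(0,c)$, Hardt's theorem gives $(F^0)^{-1}(V)\cong Z\times V$. This homeomorphism turns $F^0$ into the projection to $V$ and respects the facets of $B$. In particular, $\dim Z\le d$. Let $Y$ correspond to $Z_Q\times V$, and shrink $V$ so that all outcomes in $Y$ are within $\delta/2$ of $Q$. Let $\partial_1Y$ be the part of $Y$ where $\theta_S\in\partial B$, and let $\partial_2Y$ be the part where $F^0\in\partial V$. Let
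\[
\omega_1\in H^d(Y,\partial_1Y),\qquad\omega_2\in H^{|A|}(Y,\partial_2Y)
\]
be the pullbacks of the generators by $\theta_S$ and $F^0$.

First use integer coefficients. The cross product with the generator for $(V,\partial V)$ is an isomorphism
\[
H^d(Z_Q,\partial Z_Q)\ \cong\ H^{d+|A|}(Y,\partial_1Y\cup\partial_2Y).
\]
It sends the restriction of $\omega_1$ to $\omega_1\smile\omega_2$. That restriction is nonzero, by T4. The group on the right is the top compactly supported cohomology group of an open subset of $\R^D$, so it is free. Therefore $\omega_1\smile\omega_2\ne0$ with rational coefficients too.

For small $\rho$, let $Z^\rho=\{\theta\in Y:F^\rho(\theta)=(0,c)\}$. We claim that $\theta_S:Z^\rho\to B$ is essential. For $\gamma>0$, let $Y'$ and $Y''$ be the parts of $Y$ where the distance from $F^\rho$ to $(0,c)$ is at most $\gamma$ and at least $\gamma$. If the claim fails, then by continuity of \v Cech cohomology, $\omega_1$ vanishes on $(Y',Y'\cap\partial_1Y)$ for small $\gamma$. So $\omega_1$ comes from $H^d(Y,\partial_1Y\cup Y')$. For small $\rho$ and $\gamma$, we have $\partial_2Y\subseteq Y''$, and the linear homotopy from $F^0$ to $F^\rho$ avoids $(0,c)$ on $\partial_2Y$. So $\omega_2$ comes from $H^{|A|}(Y,Y'')$. All these sets are compact and semialgebraic, so the relative cup product is defined. Thus $\omega_1\smile\omega_2$ comes from $H^{d+|A|}(Y,Y)=0$, a contradiction.

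By (\ref{eq:exact}), the map $\theta\mapsto(w_S^\rho(\theta),\sigma^\rho(\theta))$ sends $Z^\rho$ into $\E(Q,\delta,\rho^K,\rho)$. If $\theta_s=R$, then $\nu_s^\rho>0$, so $w_s=\rho$. If $\theta_s=-R$, then $w_s=\rho^K$. By T1, $\E(Q,\delta,\rho^K,\rho)$ is essential for all small $\rho$. By Lemma~\ref{lem:test}, $Q$ is stable.
\end{proof}

Combine these maps for all unstable $Q$, and extend the result by Tietze's theorem to a continuous map $\phi:\R^D\to\R^S$.

\subsubsection*{The environment}

The environment depends on a parameter $\alpha\in(0,1/8)$. The cost of a revision is $\kappa=\alpha$.

\medskip\noindent\emph{First stage.} Each of the following outsiders chooses \emph{on} or \emph{off}:
\begin{itemize}
\item a \emph{copyist} for each $a\in A$;
\item a \emph{selector} and a \emph{dial} for each $s\in S$;
\item a \emph{judge} for each copyist and for each selector;
\item $K+1$ \emph{triggers} for each $s\in S$, and $(K+1)|A|$ \emph{spare} triggers.
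\end{itemize}
A strategy $s$ is \emph{proposed} if its selector and its first trigger are both on, or if its other $K$ triggers are all on. Insider $i$ is normal if none of his strategies is proposed. Otherwise he is confined to the first proposed one, played without revision. Thus E2 holds, with $O_i$ consisting of the selectors and triggers of the strategies in $S_i$.

\medskip\noindent\emph{Third stage.} Let $\Omega$ be the set of plays of the first two stages that can occur in $\Gamma^m$. For each ordered pair $(C,C')$ of nonempty subsets of $\Omega$, there is a reporter and a relay. Nature tosses a fair coin for this pair. The reporter is called if the coin shows heads and the play is in $C$, or if it shows tails and the play is in $C'$. He learns nothing else. He announces a point $x$ of a finite grid in $[0,1]$, and gets $-(x-1)^2$ after heads and $-x^2$ after tails. If he is not called he gets $0$. The relay always moves, observes nothing, and announces a grid point. He gets $1$ if the reporter was called and made the same announcement, and $0$ otherwise.

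In $\Gamma^m$, all outsiders are aware of all runs, and all but the relays have the view $\Gamma^m$. In the view of the relay for $(C,C')$, each mover of the first two stages is confined to a pure strategy consistent with one fixed play in $C$. Reporters and relays have the same labels there as in $\Gamma^m$. The reporter for $(C,C')$ is called with positive probability in this view, whatever the profile. So a relay who plays a best response makes only announcements that his reporter's strategy makes with positive probability.

\medskip\noindent\emph{Observables.} Let $P$ be a distribution on $\Omega$ with full support. The reporters' beliefs in heads then form the vector $q(P)$ with coordinates $q_{C,C'}=[P(C):P(C')]$. Call a function of $P$ \emph{observable} if it is the composition of $q$ with a continuous function on the unit cube.

Conditional probabilities are observable, since for nonempty $C\subseteq C'$ we have $q_{C,C'}\le1/2$ and $P(C\mid C')=q_{C,C'}/(1-q_{C,C'})$. Hence conditional expectations are observable. So is $[x:y]$, when $x$ and $y$ are maxima of positive multiples of probabilities of nonempty events. To see this, divide $x$ and $y$ by the probability of the union of the events, after which $x+y$ is bounded away from $0$.

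We need the following observables.
\begin{itemize}
\item Let $b_a$, $b_s$, and $h_s$ be the probabilities that copyist $a$, selector $s$, and dial $s$ are on.
\item For an information set $I$ of $i$, let $U_I$ be the event that $i$ is normal and reaches $I$ without having revised. For $a\in A(I)$, let $\hat v(a)$ be his expected payoff, given $U_I$ and that he names and keeps $a$. Put $\hat\nu_a=\hat v(a)-\max_{a'\in A(I)}\hat v(a')$.
\item Let $\chi_a\in[0,1]$ be a continuous function of $\hat\nu_a$ that is $0$ when $\hat\nu_a\ge-2\alpha$ and $1$ when $\hat\nu_a\le-3\alpha$. Put
\[
\psi_a=\bigl[P(U_I,\ i\text{ names }a):P(U_I,\ \text{copyist $a$ is on})\bigr]-\tfrac12-\chi_a .
\]
\item For $J\subseteq D$ and $J'\subseteq J\cap A$, consider the event that the copyists of $J'$ are on, the first $(K+1)(|J\cap A|-|J'|)$ spare triggers are on, and all strategies in $J\cap S$ are proposed. Multiply its probability by $\prod_{a\in J'}c_{I(a)}$, and let $\hat w^J$ be the maximum over $J'$. The observables are $\hat p_k=[\hat w^{k^+}:\hat w^{k^-}]$.
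\item Put $\hat\theta_a=\mu_a(\hat p)+\hat\nu_a$, $\hat\theta_s=R(2h_s-1)$, and $\hat\nu_s=\hat\theta_s-\mu_s(\hat p)$. Thus $\hat\theta=\mu(\hat p)+\hat\nu$.
\end{itemize}

\noindent\emph{First-stage payoffs.} Off always pays $0$. The \emph{targets} of copyist $a$, selector $s$, and dial $s$ are $\psi_a$, $\hat\nu_s$, and $-\phi_s(\hat\theta)$. For these players, on pays the target, evaluated with the vector $x$ of the relays' announcements in place of $q$. For a judge, on pays $-\alpha$ minus what on pays the player he judges.

Let $T_j$ be the event that trigger $j$ is on, and let $T$ be the event that all triggers are on. Let $M$ be the event that some insider revises, or that some copyist or selector is on together with his judge. For trigger $j$, on pays
\begin{equation}\label{eq:trigger}
\max_l x_{T_l,T_j}-\tfrac12+x_{M,T}-3\alpha ,
\end{equation}
where $l$ ranges over all triggers. Choose the grid so fine that rounding any point of the unit cube to a nearest grid point changes each coordinate and each target by at most $\alpha$. Since the relays observe nothing, $x$ is independent of the first-stage moves.

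\begin{lemma}\label{lem:dormant}
At a profile that satisfies (a) and (b) of Definition~\ref{def:dormant}, all triggers are off with probability $1$. Hence the environment is dormant.
\end{lemma}

\begin{proof}
On cannot be a best response for both a player and his judge, and affected insiders cannot revise. So $M$ has probability $0$. If $C\cup C'$ has positive probability, then its reporter and relay announce only grid points within $\alpha$ of $[P(C):P(C')]$.

Suppose that $P(T_l)>0$ for some $l$. If $P(T_j)=0$, then (\ref{eq:trigger}) is at least $\frac12-4\alpha>0$, so trigger $j$ is not playing a best response. Thus all $P(T_j)>0$. So $P(T)>0$ and $x_{M,T}\le\alpha$. For a trigger $j$ that maximizes $P(T_j)$, every $x_{T_l,T_j}$ is at most $\frac12+\alpha$. Then (\ref{eq:trigger}) is at most $-\alpha$, which contradicts $P(T_j)>0$.
\end{proof}

\begin{lemma}\label{lem:kill}
For small $\alpha$, every generalized sequential equilibrium of the environment has a stable outcome.
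\end{lemma}

\begin{proof}
Suppose not. By Theorem~\ref{thm:nash}, there are an unstable Nash equilibrium outcome $Q$ and a sequence $\alpha\to0$ such that each of the environments has a generalized sequential equilibrium with outcome $Q$.

\medskip\noindent\emph{Step 1: one equilibrium.} Fix $\alpha$, and take completely mixed profiles that converge, with their beliefs, to the equilibrium. The vectors $q$ are beliefs, so they converge, and so do all observables. By sequential rationality, every reporter announces only grid points nearest to his limiting belief. Hence so does every relay. The following statements therefore hold in the limit.
\begin{itemize}
\item[(i)] A copyist, selector, or dial is on with probability $1$ if his target exceeds $\alpha$, and with probability $0$ if it is below $-\alpha$. A judge is on with probability $1$ if the target of the player he judges is below $-2\alpha$.
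\item[(ii)] All triggers are off, by Lemma~\ref{lem:dormant}. So $\max_l q_{T_l,T_j}-\frac12+q_{M,T}\le5\alpha$ for all $j$.
\end{itemize}

Let $\sigma$ be the profile of overall strategies, and pass to a subsequence on which its vector $\pi$ converges. Consider a normal insider who is at $I(a)$ and has not yet revised. Let $\beta(a)$ be the probability that he names $a$, and let $\zeta(a)$ be the probability that he then keeps it. Call $a$ \emph{bad} if the limit of $\hat\nu_a$ is below $-2\alpha$, and \emph{good} otherwise. The insider's continuation after any move is optimal, and the option of revising later does not raise its value. A revision costs only $\alpha$. So we also have, in the limit:
\begin{itemize}
\item[(iii)] $\hat v(a)=v(a)$ for all $a$, and $\beta(a)=\zeta(a)=0$ for bad $a$.
\end{itemize}

\noindent\emph{Step 2: a diagonal sequence.} For each $\alpha$, choose one of these completely mixed profiles so far along that all the probabilities, values, and observables above are within $\alpha$ of their limits. From now on, limits are taken as $\alpha\to0$. Pass to a subsequence on which all these quantities converge and the set of bad moves is constant. Write $\theta=\lim\hat\theta$ and $\nu=\lim\hat\nu$.

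Let $\rho=\max_jP(T_j)$ and $r=\rho^{K+1}$. By (ii), $\rho\to0$, $P(T_j)\sim\rho$ for all $j$, and $P(M)=o(P(T))$. There are at least $Kn+1$ triggers, so
\begin{equation}\label{eq:alarm}
P(M)=o(\rho^{Kn+1}).
\end{equation}
If the target of a copyist or selector has a negative limit, then his judge is on with probability tending to $1$. By (\ref{eq:alarm}), he himself is on with probability $o(r)$.

\medskip\noindent\emph{Step 3: a point of $W_\rho$.} Define
\[
w_a=\max(r,\ c_{I(a)}b_a),\qquad
w_s=\begin{cases}\rho&\text{if }\nu_s>0,\\ \min(\rho,\ b_s\rho+\rho^K)&\text{if }\nu_s=0,\\ \rho^K&\text{if }\nu_s<0.\end{cases}
\]
The probability that $s$ is proposed is asymptotic to $b_s\rho+\rho^K$. We have $b_s\to1$ if $\nu_s>0$, and $b_s=o(r)$ if $\nu_s<0$. So in all cases this probability is asymptotic to $w_s$. The same holds for the probability that the owner of $s$ is confined to $s$.

By definition, $\nu_a\le0$. If $\nu_a<0$, then eventually $\chi_a=1$ and $\psi_a\le-\frac12$. In that case $b_a=o(r)$, and eventually $w_a=r$. Thus $\nu$ is eventually outward at $w$.

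First-stage moves are independent, so $\hat w^J\sim w^J$ for every $J$, and $\hat p-p(w)\to0$. Now $w=w^\rho(\mu(p(w))+\nu)$, and the argument tends to $\theta$. By Lemma~\ref{lem:coord},
\begin{equation}\label{eq:limit}
p(w)\to p^0(\theta)\qquad\text{and}\qquad\nu=\nu^0(\theta).
\end{equation}

\noindent\emph{Step 4: $w$ describes the insiders' play.} The copyists' moves are independent of the second stage, so $\psi_a=[\beta(a):b_a]-\frac12-\chi_a$. If $\lim\psi_a<0$, then $b_a=o(r)$. Otherwise $\lim[\beta(a):b_a]\ge\frac12$. In both cases
\[
b_a\le(1+o(1))\beta(a)+o(r).
\]
If $a$ is good, then $\chi_a\to0$. So either $\lim[\beta(a):b_a]\le\frac12$, or $\lim\psi_a>0$ and $b_a\to1$. In both cases $\beta(a)\le(1+o(1))b_a$. It follows that
\begin{equation}\label{eq:copy}
w_a/c_{I(a)}\le(1+o(1))\beta(a)+O(r),\quad\text{with equality for good }a.
\end{equation}
Since $\beta(a)\to0$ for bad $a$, we get $w_a-c_{I(a)}\beta(a)\to0$ for all $a$. Thus $\sum_{a\in A(I)}w_a\to c_I$, the point $\theta$ lies in $\Theta$, and its outcome is $Q$.

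We next verify (\ref{eq:real}) for the overall strategies $\sigma$. Take a history at which normal insider $i$ makes his first revision, and let $t$ be the product of the probabilities of his own choices, up to and including that revision. Each opponent is confined to a strategy consistent with the final moves of this history with probability at least $(1-o(1))\rho^K$. Hence $t\rho^{K(n-1)}=O(P(M))$, and (\ref{eq:alarm}) gives $t=o(r)$.

Let $e$ be a sequence of $i$. Splitting according to the first revision shows that, when $i$ is normal, his final moves follow $e$ with probability
\[
\prod_{a\in e}\beta(a)\zeta(a)+o(r)=\prod_{a\in e}\beta(a)+o(r).
\]
If all moves in $e$ are good, then by (\ref{eq:copy}) this equals $(1+o(1))\prod_{a\in e}(w_a/c_{I(a)})+O(r)$. Suppose instead that $e$ contains a bad move $a$. Eventually $\zeta(a)\le1-\zeta(a)$, so the product on the left is at most one of the numbers $t$ above. Both sides are then $o(r)$, and $\prod_{a\in e}(w_a/c_{I(a)})=O(r)$ by (\ref{eq:copy}). Finally, $i$ is normal with probability tending to $1$, and he is confined to $s$ with probability asymptotic to $w_s$. So (\ref{eq:real}) holds in both cases.

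By Lemma~\ref{lem:weights} and (\ref{eq:limit}), $\pi\to\pi^0(\theta)$. By (iii), the differences $\nu_a-\nu_{a_I}$ are therefore the differences of the values computed from $\pi^0(\theta)$ and $u$. So (\ref{eq:bonus}) holds with $\rho=0$ and $g=0$. We conclude that $\theta\in Z_Q$.

\medskip\noindent\emph{Step 5: the dials.} Since $Q$ is unstable, $\phi(\theta)\in\partial B$. So $\phi_s(\theta)=\pm R$ for some $s$. If $\phi_s(\theta)=R$, then the target of dial $s$ has a negative limit, so $h_s\to0$ and $\theta_s=-R$. If $\phi_s(\theta)=-R$, then $h_s\to1$ and $\theta_s=R$. In either case $\theta\in\partial Z_Q$ and $\phi(\theta)\ne\theta_S$. This contradicts the choice of $\phi$ in Lemma~\ref{lem:retract}.
\end{proof}

For small $\alpha$, the environment is dormant by Lemma~\ref{lem:dormant}, and all its generalized sequential equilibrium outcomes are stable by Lemma~\ref{lem:kill}. Every stable outcome is among them, by Theorem~\ref{thm:survive}. This proves Theorem~\ref{thm:main}.\qed

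\end{document}
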